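\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CI}{\cC^\infty}
\newcommand{\CIc}{\cC^\infty_{\mathrm c}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Oc}{\Omega^\complement}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
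\DeclarePairedDelimiter{\norm}{\|}{\|}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\newcommand{\pfstep}[1]{\smallskip\noindent$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title[Smoothness of particle-in-well eigenvalues]
{A Short Proof of the Smoothness of Simple Particle-in-Well Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a potential well of depth $h^{-2}$ whose shape is a bounded smooth domain in
$\R^d$. Hintz and Moser proved that an eigenvalue tending to a simple Dirichlet eigenvalue
is a smooth function of $h$ up to $h=0$, and that its eigenfunction is piecewise smooth on
a blow-up of $\R^d\times[0,1)_h$. We give a short proof of both theorems and of the formula
for the first order correction.

The proof iterates one explicit identity to expand the resolvent to any order $h^N$. A
derivative in $h$ costs the remainder at most a factor $h^{-3}$, so smoothness follows by
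taking $N$ large.
\end{abstract}

\maketitle

\section{Introduction}
\label{SI}

\subsection{Setup and main results}

Throughout, $\Omega\subset\R^d$ is a bounded open set with smooth boundary and outward unit
normal $\nu$. A particle held in $\Omega$ by a wall of height $h^{-2}$ has the Hamiltonian
\[
  P_h\coloneqq-\Delta+h^{-2}\one_{\Oc},\qquad h>0.
\]
Being a bounded symmetric perturbation of $-\Delta$, it is self-adjoint on $L^2(\R^d)$ with
domain $H^2(\R^d)$. We list its eigenvalues below $h^{-2}$, with multiplicity, as
$\lambda_1^h\le\lambda_2^h\le\cdots$, and those of the Dirichlet Laplacian
$-\Delta_\Omega^\D$ as $\lambda_1^\D\le\lambda_2^\D\le\cdots$. We fix corresponding real
orthonormal Dirichlet eigenfunctions $u_1,u_2,\ldots$.

The three statements below are due to Hintz and Moser
\cite[Theorem~1.1, Proposition~1.2, Theorem~1.3]{HM}. The purpose of this note is to prove
them more simply.

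\begin{thm}[Smoothness of simple eigenvalues]
\label{ThmEV}
Suppose that $\lambda_n^\D$ is simple. Then there is $h_0>0$ such that, for $0<h\le h_0$,
the eigenvalue $\lambda_n^h$ exists, is simple, and lies in $(0,\frac12h^{-2}]$, and such
that $h\mapsto\lambda_n^h$ extends to a function $\lambda_n\in\CI([0,h_0])$ with
$\lambda_n(0)=\lambda_n^\D$.
\end{thm}

\begin{prop}[First order correction]
\label{PropFirst}
If $\lambda_n^\D$ is simple, then
\[
  \lambda_n^h=\lambda_n^\D-h\norm{\pa_\nu u_n}_{L^2(\pa\Omega)}^2+\cO(h^2).
\]
\end{prop}

The eigenfunction is described on the blow-up
$\tilde M=[\R^d\times[0,1)_h;\pa\Omega\times\{0\}]$. Let $\rho(x)$ be the signed distance
to $\pa\Omega$, positive on $\Omega_+\coloneqq\R^d\setminus\bar\Omega$, and for $x$ near
$\pa\Omega$ let $y$ be the closest boundary point. Then $\tilde M$ arises from
$\R^d\times[0,1)$ by using, near $\pa\Omega\times\{0\}$, the coordinates $(r,\theta,y)$
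with
\[
  (\rho,h)=(r\cos\theta,r\sin\theta),\qquad r\ge0,\quad 0\le\theta\le\pi.
\]
The natural map $\tilde M\to\R^d\times[0,1)$ is smooth. Let $I$, $E$, $\tilde\Omega$,
$\tilde\Omega^\complement$ be the closures in $\tilde M$ of $\Omega\times[0,1)$,
$\Omega_+\times[0,1)$, $\Omega\times\{0\}$, $\Omega_+\times\{0\}$. In polar coordinates,
these sets are $\{\theta\ge\frac\pi2\}$, $\{\theta\le\frac\pi2\}$, $\{\theta=\pi\}$,
$\{\theta=0\}$.

\begin{thm}[Smoothness of the eigenfunctions]
\label{ThmEF}
If $\lambda_n^\D$ is simple, there is a continuous $u\colon\tilde M\to\R$ such that:
\begin{enumerate}
\item for small $h>0$, $u(\cdot,h)$ is an $L^2$-normalized eigenfunction of $P_h$ with
  eigenvalue $\lambda_n^h$;
\item $u|_I\in\CI(I)$ and $u|_E\in\CI(E)$;
\item $u=u_n$ on $\tilde\Omega$;
\item $u$ vanishes to infinite order at $\tilde\Omega^\complement$, and for large $|x|$
  each derivative of $u$ is $\cO(h^m|x|^{-m})$ for every $m$.
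\end{enumerate}
\end{thm}

Our argument is built around the function $e_h(x)=\exp(-\dist(x,\Omega)/h)$, which equals
$1$ in the well. Given a smooth $f$, we solve one Dirichlet problem and one linear ODE to
find $v$ and $b$, independent of $h$, with
\begin{equation}
\label{EqIKey}
  (P_h-z)(\one_\Omega v+he_hb)=e_hf-h\,e_h(\Delta+z)b+\cO(e^{-\delta/h}).
\end{equation}
The amplitude $b$ of the boundary layer is continued into the well. This puts
$\one_\Omega v+he_hb$ exactly in the domain of $P_h$, and it makes the error $h$ times a
function of the same form as the source $e_hf$. Hence \eqref{EqIKey} can be iterated, and it
expands $(P_h-z)^{-1}f$ with a remainder of size $h^N$. The $k$-th derivative in $h$ of this
remainder is $\cO(h^{N-3k})$ by the resolvent identity. As $N$ is arbitrary, a contour
integral in $z$ gives Theorem~\ref{ThmEV}. Measuring the same remainder in stronger norms
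gives Theorem~\ref{ThmEF}.

\subsection{Related literature}

The proof in \cite{HM} constructs quasimodes on $\tilde M$ by alternating between a Grushin
problem on $\Omega$ and a model problem on the front face, and sums them by Borel's lemma.
It then corrects them by a nonlinear fixed point argument, which relies on uniform estimates
in weighted $h$-dependent Sobolev spaces assembled from three model operators. These steps
are not needed here. The only uniform bound on the inverse of $P_h-z$ that we use is the
$L^2$ bound provided by the spectral theorem.

Expansions in the large coupling limit are much older than \cite{HM}. The boundary layer
method for such problems goes back to Vishik--Lyusternik \cite{VL}. The closest precursor of
our argument is the work of Bruneau--Carbou \cite{BC}, who obtained complete eigenvalue
expansions for a high barrier inside a bounded planar domain. The route from a boundary
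layer expansion of the resolvent to the eigenvalues should be credited to them, and the use
of contour integrals is classical \cite{Kato}. Related resolvent expansions were given by
Belgacem et al.\ \cite{BBBT} for the Robin Laplacian, and by Dumant \cite{Dumant} for Dirac
operators with a large mass; the latter also uses an exponential of the distance times an
amplitude. Agbanusi \cite{Agbanusi} gives a pseudodifferential treatment of the large
coupling limit.

An asymptotic expansion alone does not imply smoothness, as is pointed out in \cite{HM}.
That polynomial bounds on derivatives close this gap is a principle familiar from the theory
of symbols; compare \cite[Proposition~18.1.4]{Hormander}. Our contribution is to combine it
with the self-reproducing identity \eqref{EqIKey}. None of the large coupling results just
mentioned is used below. We rely only on textbook facts: Weyl's theorem, the min-max
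principle, elliptic regularity for the Dirichlet problem, and the compactness, embedding and
interpolation properties of Sobolev spaces.

\subsection{Outline}

In \S\ref{SSpec} we locate the spectrum of $P_h$ and bound the $h$-derivatives of its
resolvent. In \S\ref{SExp} we establish \eqref{EqIKey} and deduce Theorem~\ref{ThmEV} and
Proposition~\ref{PropFirst}. Theorem~\ref{ThmEF} is proved in \S\ref{SEF}.
Appendix~\ref{SMult} records what the argument gives for multiple eigenvalues.

\subsection{Notation}
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$ with $C$ independent of $h$, of the point $x$, and of
  the spectral parameter $z$ on the circle $\Gamma$ fixed in \S\ref{SSpec}. The constant may
  depend on indices such as $N,k,\alpha,s$.
\item $\CI_0(\bar\Omega)$ consists of the elements of $\CI(\bar\Omega)$ which vanish on
  $\pa\Omega$. For a function $v$ on $\Omega$, we write $\one_\Omega v$ for its extension by
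  zero.
\item $\ip{\cdot,\cdot}$ is the $L^2$ inner product, $\ip{x}=(1+|x|^2)^{1/2}$, and $\cL(Y)$
  denotes the bounded operators on $Y$.
\end{itemize}

\section{Spectral theory}
\label{SSpec}

We start with the standard convergence statement.

\begin{lemma}[Convergence]
\label{LemmaConv}
For each $n$, the eigenvalue $\lambda_n^h$ exists for small $h$, and
$\lambda_n^h\to\lambda_n^\D$ as $h\to0$.
\end{lemma}

\begin{proof}
The operator $P_h=(-\Delta+h^{-2})-h^{-2}\one_\Omega$ is a relatively compact perturbation
of $-\Delta+h^{-2}$, so by Weyl's theorem its essential spectrum is $[h^{-2},\infty)$. Since
$H^1_0(\Omega)\subset H^1(\R^d)$, the min-max principle shows that $\lambda_n^h$ exists and
is at most $\lambda_n^\D$ once $h^{-2}>\lambda_n^\D$.

Let $\phi_1^h,\dots,\phi_n^h$ be orthonormal eigenfunctions for
$\lambda_1^h,\dots,\lambda_n^h$. They satisfy
\[
  \norm{\nabla\phi_j^h}_{L^2}^2+h^{-2}\norm{\phi_j^h}_{L^2(\Oc)}^2\le\lambda_n^\D.
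\]
Take a sequence $h\to0$ along which $\lambda_n^h$ tends to
$\mu\coloneqq\liminf_{h\to0}\lambda_n^h$. By this bound and Rellich's theorem on $\Omega$,
along a subsequence each $\phi_j^h$ converges weakly in $H^1(\R^d)$ and strongly in
$L^2(\R^d)$. The limits are orthonormal and vanish outside $\Omega$, so they lie in
$H^1_0(\Omega)$. By weak lower semicontinuity,
$\norm{\nabla\phi}_{L^2}^2\le\mu\norm{\phi}_{L^2}^2$ for all $\phi$ in their span. Thus
$\lambda_n^\D\le\mu$ by the min-max principle.
\end{proof}

Fix $n$. Let $4\epsilon$ be the distance from $\lambda_n^\D$ to
$\spec(-\Delta_\Omega^\D)\setminus\{\lambda_n^\D\}$, and let $\Gamma$ be the positively
oriented circle $|z-\lambda_n^\D|=2\epsilon$. We apply Lemma~\ref{LemmaConv} to all indices
up to the first $j$ with $\lambda_j^\D>\lambda_n^\D$. This gives $h_0\in(0,1)$ such that,
for $0<h\le h_0$, we have $\dist(\Gamma,\spec P_h)\ge\epsilon$, and the spectrum inside
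$\Gamma$ consists exactly of those $\lambda_j^h$ with $\lambda_j^\D=\lambda_n^\D$. We also
arrange that $1+|z|\le\frac12h_0^{-2}$ on $\Gamma$.

From now on $0<h\le h_0$. Write $R_h(z)=(P_h-z)^{-1}$, and let $\Pi_h$ be the spectral
projection of $P_h$ for the interior of $\Gamma$. Then
\begin{equation}
\label{EqRiesz}
  P_h^p\,\Pi_h=-\frac1{2\pi i}\oint_\Gamma z^pR_h(z)\,\dd z,\qquad p=0,1.
\end{equation}
The same formula relates $R^\D(z)=(-\Delta_\Omega^\D-z)^{-1}$ to the orthogonal projection
$\Pi^\D$ onto the $\lambda_n^\D$-eigenspace.

\begin{lemma}[Polynomial bounds]
\label{LemmaPoly}
For $z\in\Gamma$, the map $(0,h_0]\ni h\mapsto R_h(z)\in\cL(L^2)$ is smooth, and
$\norm{\pa_h^kR_h(z)}_{\cL(L^2)}\lesssim h^{-3k}$ for all $k\in\N_0$.
\end{lemma}

\begin{proof}
By self-adjointness, $\norm{R_h(z)}_{\cL(L^2)}\le\epsilon^{-1}$. The resolvent identity
gives $\pa_hR_h=2h^{-3}R_h\one_{\Oc}R_h$. By induction, there are constants $c_{kl}$ with
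\begin{equation}
\label{EqDer}
  \pa_h^kR_h=\sum_{l=0}^kc_{kl}\,h^{-k-2l}R_h(\one_{\Oc}R_h)^l,
\end{equation}
and the bound follows.
\end{proof}

\section{Expanding the resolvent}
\label{SExp}

\subsection{Normal coordinates}

Choose $\delta>0$ so small that $(\rho,y)\mapsto y+\rho\nu(y)$ is a diffeomorphism from
$(-3\delta,3\delta)\times\pa\Omega$ onto the collar $\{|\rho|<3\delta\}$. Fix
$\chi\in\CIc((-2\delta,2\delta))$, real and equal to $1$ on $[-\delta,\delta]$, and set
\[
  \cD\coloneqq\bigl\{f\in\CI(\R^d):\supp f\subset\{\rho\le2\delta\}\bigr\},\qquad
  e_h\coloneqq e^{-\max(\rho,0)/h}.
\]
On the collar we have $|\nabla\rho|=1$ and $\pa_\rho=\nabla\rho\cdot\nabla$. The product
rule therefore gives, for smooth $b$,
\begin{equation}
\label{EqWKB}
  (-\Delta+h^{-2}-z)(he^{-\rho/h}b)=e^{-\rho/h}\bigl(Tb-h(\Delta+z)b\bigr),\qquad
  Tb\coloneqq2\pa_\rho b+(\Delta\rho)b.
\end{equation}

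\subsection{The basic identity and its iteration}

\begin{lemma}[One step]
\label{LemmaStep}
Let $z\in\C$, $f\in\cD$ and $v\in\CI_0(\bar\Omega)$ satisfy $(-\Delta-z)v=f$ in $\Omega$.
Then there are $b,g\in\cD$, with $b=-\pa_\nu v$ on $\pa\Omega$ and
$\supp g\subset\{\rho\ge\delta\}$, such that for all $h>0$ the function
$w_h\coloneqq\one_\Omega v+he_hb$ lies in $H^2(\R^d)$ and
\begin{equation}
\label{EqStep}
  (P_h-z)w_h=e_h\bigl(f-h(\Delta+z)b+g\bigr).
\end{equation}
The pair $(b,g)$ is obtained from $(v,f)$ by a fixed linear map which is continuous in the
$\CI$ topologies.
\end{lemma}

\begin{proof}
The equation $Ta=f$ is a linear ODE along each normal line. Let $a$ be its smooth solution
on the collar with $a|_{\pa\Omega}=-\pa_\nu v$, and put
\[
  b\coloneqq\chi(\rho)a,\qquad g\coloneqq\one_{\Oc}(Tb-f).
\]
Since $Tb=f$ for $|\rho|\le\delta$, the function $g$ is smooth and supported in
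$\{\delta\le\rho\le2\delta\}$.

The function $w_h$ has compact support and is smooth up to $\pa\Omega$ from either side.
Both of its boundary values equal $hb$. Its normal derivative is $\pa_\nu v+h\pa_\nu b$ from
the inside and $-b+h\pa_\nu b$ from the outside, and these agree. Hence $w_h\in H^2(\R^d)$,
and we may check \eqref{EqStep} on each side separately. In $\Omega$ it reads
$(-\Delta-z)(v+hb)=f-h(\Delta+z)b$, which holds by assumption. In $\Omega_+$ it is
\eqref{EqWKB}.
\end{proof}

\begin{prop}[Expansion of the resolvent]
\label{PropExp}
Let $f\in\CIc(\Omega)$. There are $v_j\in\CI_0(\bar\Omega)$ and $b_j\in\cD$, $j\in\N_0$,
independent of $h$ and continuous in $z\in\Gamma$, such that $v_0=R^\D(z)f$ and, for every
$N\in\N$,
\begin{equation}
\label{EqExp}
  R_h(z)f=\sum_{j<N}h^j(\one_\Omega v_j+he_hb_j)+R_h(z)F_N.
\end{equation}
Here $F_N=F_N(x,h,z)$ is supported in $\{\rho\le2\delta\}$ and satisfies
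\begin{equation}
\label{EqFN}
  |\pa_h^k\pa_x^\alpha F_N|\lesssim h^{N-k-|\alpha|}
  \quad\text{on }\R^d\setminus\pa\Omega,\quad\text{for all }k,\alpha.
\end{equation}
\end{prop}

\begin{proof}
Set $f_0=f$. Given $f_j\in\cD$, let $v_j=R^\D(z)(f_j|_\Omega)$, let $b_j,g_j$ be the
functions that Lemma~\ref{LemmaStep} assigns to $(v_j,f_j)$, and set
\[
  f_{j+1}\coloneqq(\Delta+z)b_j\in\cD.
\]
By elliptic regularity, $R^\D(z)\colon H^s(\Omega)\to H^{s+2}(\Omega)\cap H_0^1(\Omega)$ is
bounded and continuous in $z\in\Gamma$ for every $s\in\N_0$. So all of these functions are
smooth, and they depend continuously on $z$ in the $\CI$ topologies.

Multiply the $j$-th instance of \eqref{EqStep} by $h^j$ and sum over $j<N$. The sum
telescopes, and since $e_hf=f$ we obtain
\[
  (P_h-z)\sum_{j<N}h^j(\one_\Omega v_j+he_hb_j)=f-F_N,\qquad
  F_N\coloneqq e_h\Bigl(h^Nf_N-\sum_{j<N}h^jg_j\Bigr).
\]
This is \eqref{EqExp}. For \eqref{EqFN}, recall that $e_h=1$ in $\Omega$. For
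$0<\rho\le2\delta$ we have
$|\pa_h^k\pa_x^\alpha e_h|\lesssim h^{-k-|\alpha|}e^{-\rho/(2h)}$, and on $\supp g_j$ the
last factor is at most $e^{-\delta/(2h)}\lesssim h^N$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmEV}}

\begin{cor}[Smooth matrix elements]
\label{CorSmooth}
Let $f,f'\in\CIc(\Omega)$ and $p\in\{0,1\}$. Then $h\mapsto\ip{P_h^p\Pi_hf,f'}$ extends to a
smooth function on $[0,h_0]$, with value $(\lambda_n^\D)^p\ip{\Pi^\D f,f'}$ at $h=0$.
\end{cor}

\begin{proof}
Insert \eqref{EqExp} into \eqref{EqRiesz} and pair with $f'$. Since $e_h=1$ on $\supp f'$,
the sum over $j$ contributes a polynomial in $h$, and its constant term is the asserted
value because $v_0=R^\D(z)f$. The remainder is smooth in $h>0$, and its derivatives are
jointly continuous in $(h,z)$. By Lemma~\ref{LemmaPoly}, \eqref{EqFN} and the Leibniz rule,
\[
  \norm{\pa_h^k(R_h(z)F_N)}_{L^2}\lesssim h^{N-3k}.
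\]
Given $m$, take $N>3m$. Then the contribution of the remainder tends to $0$ as $h\to0$
together with its first $m$ derivatives, so it extends to an element of $\cC^m([0,h_0])$
vanishing at $0$. Since $m$ is arbitrary, the claim follows.
\end{proof}

Now let $\lambda_n^\D$ be simple. By the choice of $h_0$, the projection $\Pi_h$ has rank
one, and $\lambda_n^h\le\frac12h^{-2}$ is simple. Fix a real $f\in\CIc(\Omega)$ with
$\ip{f,u_n}=1$, so that $\Pi^\D f=u_n$. Then
\begin{equation}
\label{EqQuot}
  \ip{P_h\Pi_hf,f}=\lambda_n^h\,\ip{\Pi_hf,f}.
\end{equation}
By Corollary~\ref{CorSmooth}, the two inner products are smooth on $[0,h_0]$, with values
$\lambda_n^\D$ and $1$ at $h=0$. After decreasing $h_0$, both are positive on $[0,h_0]$, and
their quotient is the required function $\lambda_n$. This proves Theorem~\ref{ThmEV}.\qed

\subsection{The first order correction: proof of Proposition~\ref{PropFirst}}

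Keep $f$ as in \eqref{EqQuot}. By \eqref{EqRiesz} and \eqref{EqExp} with $N=1$, we have
$\Pi_hf\to\one_\Omega u_n$ in $L^2(\R^d)$. Apply Lemma~\ref{LemmaStep} with
$z=\lambda_n^\D$, $v=u_n$ and zero source, and pair \eqref{EqStep} with the eigenfunction
$\Pi_hf$. This gives
\[
  \frac{\lambda_n^h-\lambda_n^\D}{h}\ip{w_h,\Pi_hf}
  =-\ip{e_h(\Delta+\lambda_n^\D)b,\Pi_hf}+\cO(h^{-1}e^{-\delta/h}).
\]
As $h\to0$, we have $w_h\to\one_\Omega u_n$ in $L^2$, and $e_h\to\one_\Omega$ boundedly
almost everywhere. Green's formula and $b|_{\pa\Omega}=-\pa_\nu u_n$ thus yield
\[
  \lambda_n'(0)=-\int_\Omega u_n(\Delta+\lambda_n^\D)b\,\dd x
  =\int_{\pa\Omega}b\,\pa_\nu u_n\,\dd y=-\norm{\pa_\nu u_n}_{L^2(\pa\Omega)}^2.
\]
Taylor's theorem finishes the proof.\qed

\section{Eigenfunctions on the resolved space}
\label{SEF}

The explicit terms in \eqref{EqExp} already have the structure asserted in
Theorem~\ref{ThmEF}. It remains to bound the remainder pointwise, and in doing so we can
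afford to lose any power of $h$ that does not depend on $N$.

\subsection{Polynomial bounds in stronger norms}

For $s\in\N_0$, let $\cH^s\coloneqq H^s(\Omega)\oplus H^s(\Omega_+)$, viewed as a subspace
of $L^2(\R^d)$. Let $Y^s$ be the space with norm
\[
  \norm{w}_{Y^s}\coloneqq\norm{w}_{\cH^s}+\norm{\ip{x}^sw}_{L^2}.
\]
These norms do not involve $h$, and multiplication by $\one_{\Oc}$ is bounded in both. If
$t>m+\frac d2$ with $t,m\in\N$, then every $w\in Y^{2t}$ is $\cC^m$ up to $\pa\Omega$ from
either side, and
\begin{equation}
\label{EqSob}
  |\pa^\alpha w(x)|\lesssim\ip{x}^{-m}\norm{w}_{Y^{2t}},\qquad
  |\alpha|\le m,\quad x\notin\pa\Omega.
\end{equation}
For bounded $x$ this is Sobolev embedding. For large $x$, use Sobolev embedding on the unit
ball $B$ around $x$, together with the interpolation inequality
$\norm{w}_{H^t(B)}^2\lesssim\norm{w}_{L^2(B)}\norm{w}_{H^{2t}(B)}
\lesssim\ip{x}^{-2t}\norm{w}_{Y^{2t}}^2$.

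The next lemma is the usual regularity statement for transmission problems; see
\cite[Theorem~4.20]{McLean}. We recall the proof in the case at hand.

\begin{lemma}[Two-sided regularity]
\label{LemmaTrans}
If $w\in L^2(\R^d)$ and its distributional Laplacian on $\R^d$ lies in $\cH^s$, then
$w\in\cH^{s+2}$ and $\norm{w}_{\cH^{s+2}}\lesssim\norm{\Delta w}_{\cH^s}+\norm{w}_{L^2}$.
\end{lemma}

\begin{proof}
By the closed graph theorem, it suffices to prove the membership. For $s=0$, the Fourier
transform gives $w\in H^2(\R^d)$. Let $s\ge1$ and assume the result for $s-1$, so that
$w\in H^2(\R^d)\cap\cH^{s+1}$. The vector fields
$X_i=\pa_i-\chi(\rho)(\pa_i\rho)\pa_\rho$ are tangent to $\pa\Omega$. They therefore
produce no surface term when applied to a function with a jump, and map $\cH^s$ to
$\cH^{s-1}$. Hence
\[
  \Delta X_iw=X_i\Delta w+[\Delta,X_i]w\in\cH^{s-1},
\]
and $X_iw\in\cH^{s+1}$ by the inductive hypothesis. It follows that
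\[
  \pa_i\pa_jw-(\pa_i\rho)(\pa_j\rho)\chi(\rho)^2\pa_\rho^2w\in\cH^s.
\]
Summing over $i=j$ shows that $\chi(\rho)^2\pa_\rho^2w\in\cH^s$. Thus $\pa_i\pa_jw\in\cH^s$
for all $i,j$.
\end{proof}

\begin{lemma}[Polynomial bounds on $Y^s$]
\label{LemmaPolyY}
Let $s\ge2$ be even. For $z\in\Gamma$, the map $(0,h_0]\ni h\mapsto R_h(z)\in\cL(Y^s)$ is
smooth, and $\norm{\pa_h^kR_h(z)}_{\cL(Y^s)}\lesssim h^{-3k-(k+1)s}$ for all $k\in\N_0$.
\end{lemma}

\begin{proof}
Let $F\in Y^s$ and $w=R_h(z)F$, so $\norm{w}_{L^2}\lesssim\norm{F}_{L^2}$. Applying
Lemma~\ref{LemmaTrans} to $\Delta w=(h^{-2}\one_{\Oc}-z)w-F$ gives successively
\[
  \norm{w}_{\cH^{t+2}}\lesssim h^{-2}\norm{w}_{\cH^t}+\norm{F}_{\cH^t},\qquad
  t=0,2,\dots,s-2.
\]
Hence $\norm{w}_{\cH^s}\lesssim h^{-s}\norm{F}_{Y^s}$.

For the weight, write the equation as $(-\Delta+h^{-2}-z)w=F+h^{-2}\one_\Omega w$. Since
$\operatorname{Re}(h^{-2}-z)\ge1$, the function $(|\xi|^2+h^{-2}-z)^{-1}$ and each of its
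$\xi$-derivatives are bounded uniformly in $h,z$. Multiplication by it is thus uniformly
bounded on $H^s(\R^d_\xi)$. As $\Omega$ is bounded, Plancherel's theorem gives
\[
  \norm{\ip{x}^sw}_{L^2}\lesssim\norm{\ip{x}^sF}_{L^2}+h^{-2}\norm{w}_{L^2}
  \lesssim h^{-2}\norm{F}_{Y^s}.
\]
This proves the case $k=0$. The resolvent identity now holds in $\cL(Y^s)$. It shows that
$R_h(z)$ is continuous in $(h,z)$ and smooth in $h$ with values in this space, and that
\eqref{EqDer} holds there. The bound for general $k$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmEF}}

Let $f$ be as in \eqref{EqQuot}, and set $U(\cdot,h)\coloneqq\Pi_hf$. This function is real,
since $f$ is real and $P_h$ commutes with complex conjugation. Integrating \eqref{EqExp}
over $\Gamma$ gives
\begin{equation}
\label{EqU}
  U=\sum_{j<N}h^j(\one_\Omega V_j+he_hB_j)+q_N,\qquad
  q_N\coloneqq-\frac1{2\pi i}\oint_\Gamma R_h(z)F_N\,\dd z,
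\end{equation}
where $V_j\in\CI_0(\bar\Omega)$ and $B_j\in\cD$ are independent of $h$, and
$V_0=\Pi^\D f=u_n$.

\pfstep{The explicit terms.} Over $\Omega$, the sum in \eqref{EqU} is a polynomial in $h$
with coefficients in $\CI(\bar\Omega)$ and constant term $u_n$. Over $\Omega_+$, it is the
product of a smooth function of $(x,h)$ supported in $\{\rho\le2\delta\}$ with
$e^{-\rho/h}=e^{-\cot\theta}$. The last function is smooth for $0\le\theta\le\frac\pi2$ and
vanishes to infinite order at $\theta=0$. So the sum is smooth on $I$ and on $E$, equals
$u_n$ on $\tilde\Omega$, and vanishes to infinite order at $\tilde\Omega^\complement$.

\pfstep{The remainder.} Let $s\ge2$ be even. By \eqref{EqFN},
$\norm{\pa_h^kF_N}_{Y^s}\lesssim h^{N-k-s}$. Lemma~\ref{LemmaPolyY} then shows that $q_N$
is a smooth function of $h>0$ with values in $Y^s$, and that
\[
  \norm{\pa_h^kq_N}_{Y^s}\lesssim h^{N-3k-(k+2)s}.
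\]
Given $m\ge1$, choose an even $s>2m+d$, and then $N\ge4m+(m+2)s$. By \eqref{EqSob},
\begin{equation}
\label{EqqN}
  |\pa_h^k\pa_x^\alpha q_N|\lesssim h^m\ip{x}^{-m},\qquad
  k+|\alpha|\le m,\quad x\notin\pa\Omega.
\end{equation}
Thus $q_N$ extends to a $\cC^m$ function on each of $\bar\Omega\times[0,h_0]$ and
$\Oc\times[0,h_0]$, and all of its derivatives of order at most $m$ vanish at $h=0$. Both
properties persist under pullback to $I$ and $E$.

\pfstep{Conclusion.} The function $U$ does not depend on $N$, and $m$ is arbitrary. Hence,
for $h\le h_0$, it extends smoothly to $I$ and to $E$, equals $u_n$ on $\tilde\Omega$, and
vanishes to infinite order at $\tilde\Omega^\complement$. For $\rho>2\delta$ we have
$U=q_N$, so \eqref{EqqN} gives the decay at infinity. The two extensions agree on $I\cap E$:
for $h>0$ because $\Pi_hf\in H^2(\R^d)$, and for $h=0$ by continuity. So $U$ is continuous.

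Finally, $\norm{\Pi_hf}_{L^2}^2=\ip{\Pi_hf,f}$ is smooth and positive on $[0,h_0]$ and
equals $1$ at $h=0$. Let $\psi\in\CIc([0,h_0))$ be real and equal to $1$ near $0$. Then
$u\coloneqq\psi(h)\ip{\Pi_hf,f}^{-1/2}\,U$ is defined on all of $\tilde M$ and has the
properties (1)--(4).\qed

\begin{rmk}[A potential in the well]
As in \cite[Remark~1.4]{HM}, one may add $W\one_\Omega$ to $P_h$, with
$W\in\CI(\bar\Omega)$ real; the eigenvalues then need not be positive. In
Lemma~\ref{LemmaStep} one allows sources $\one_\Omega f^-+\one_{\Oc}f^+$ with
$f^-\in\CI(\bar\Omega)$ and $f^+\in\cD$, and solves $(-\Delta+W-z)v=f^-$ and $Ta=f^+$. The
next source $(\Delta+z-W\one_\Omega)b$ is of the same type, so the iteration proceeds as
before.
\end{rmk}

\appendix
\section{A remark on multiple eigenvalues}
\label{SMult}

Simplicity of $\lambda_n^\D$ was not used in Corollary~\ref{CorSmooth}. In the situation
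discussed in \cite[Appendix~A]{HM}, we therefore obtain the following.

\begin{prop}[Smooth effective matrix]
Let $\lambda_n^\D=\dots=\lambda_{n+\ell-1}^\D$ have multiplicity $\ell$. For small $h_0$
there is a smooth family $A(h)$, $h\in[0,h_0]$, of real symmetric $\ell\times\ell$ matrices
such that $A(0)=\lambda_n^\D\operatorname{Id}$ and, for $h>0$, the eigenvalues of $A(h)$ are
$\lambda_n^h,\dots,\lambda_{n+\ell-1}^h$.
\end{prop}

\begin{proof}
As $\CIc(\Omega)$ is dense in $L^2(\Omega)$ and $\Pi^\D$ has finite rank, there are real
$f_1,\dots,f_\ell\in\CIc(\Omega)$ with $\Pi^\D f_i=u_{n+i-1}$. By
Corollary~\ref{CorSmooth}, the symmetric matrices $G_{ij}=\ip{\Pi_hf_i,f_j}$ and
$K_{ij}=\ip{P_h\Pi_hf_i,f_j}$ are smooth on $[0,h_0]$, with $G(0)=\operatorname{Id}$ and
$K(0)=\lambda_n^\D\operatorname{Id}$. Since $G$ is the Gram matrix of the $\Pi_hf_i$, these
form a basis of the range of $\Pi_h$ for small $h$. So $A=G^{-1/2}KG^{-1/2}$ represents
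$P_h$ in an orthonormal basis of that range.
\end{proof}

In particular, every symmetric polynomial in $\lambda_n^h,\dots,\lambda_{n+\ell-1}^h$ is
smooth up to $h=0$. We make no claim about the individual ordered eigenvalues when
$\ell\ge2$.

\end{document}
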